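\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\slope}{\mathrm{slope}}

\begin{document}

\title{Oscillation and Disjointness Properties of Sums and Products of Ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We adapt the oscillation colouring of countable dimensional vector
spaces to the action of the affine group on ultrafilters, and use it to
answer a question going back to van Douwen: the equation $p+q=r\cdot s$
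has no solution in $\beta\N\setminus\N$. The same holds over every
countable integral domain. As a consequence we determine all triples in
$\beta\N$ which satisfy either distributive law.
\end{abstract}

\section{Introduction}

This paper concerns the interaction between addition and multiplication
of ultrafilters, which we approach through a colouring taken from the
partition theory of vector spaces. We begin with the notions needed to
state the problem.

For a set $X$, let $\beta X$ be the compact space of ultrafilters on
$X$, with basic clopen sets $\{p: A\in p\}$ for $A\subseteq X$. We
identify each point of $X$ with its principal ultrafilter and put
$X^*=\beta X\setminus X$. If $Y\subseteq X$, we identify $\beta Y$ with
the set of ultrafilters on $X$ which contain $Y$. Let $\N=\{1,2,\dots\}$.

\begin{definition}
Let $X$ be $\N$ or a commutative ring, and let $p,q\in\beta X$.
\begin{enumerate}
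\item The {\em sum} $p+q$ consists of the sets $A\subseteq X$ such that
\[ \{a: \{b: a+b\in A\}\in q\}\in p. \]
\item The {\em product} $p\cdot q$ consists of the sets $A\subseteq X$
such that
\[ \{a: \{b: ab\in A\}\in q\}\in p. \]
\end{enumerate}
\end{definition}

\noindent Both operations are associative. In $\beta\N$, the sum and the
product of $p$ and $q$ are nonprincipal as soon as one of $p$ and $q$
is. The opposite convention, also in common use, interchanges the two
arguments and leaves the sets $\N^*+\N^*$ and $\N^*\cdot\N^*$ unchanged.

Van Douwen \cite{vD} found that the distributive laws fail on a large
part of $\N^*$. This led to the question of whether they hold for even
one triple in $\N^*$, and to the more general question:

\begin{quote}
Are there $p,q,r,s\in\N^*$ such that $p+q=r\cdot s$?
\end{quote}

\noindent See \cite[Chapter 13]{HS} and the problem list \cite{HvM}. To
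our knowledge only special cases have been settled. Hindman \cite{H84}
proved that $p+p\neq p\cdot p$ for every $p\in\N^*$. The closest result
we know in four variables is the following, which we shall not use.

\begin{theorem}\cite[Chapter 13]{HS}\label{theorem:known}
Let $p,q,r,s\in\N^*$. If each of $r$ and $s$ contains $a\N$ for
infinitely many $a\in\N$, then $p+q\neq r\cdot s$.
\end{theorem}

One difficulty is that no single partition of $\N$ can decide the
question. There is a multiplicative idempotent in the closure of the set
of additive idempotents of $\N^*$ (see \cite{H79} and
\cite[Chapter 5]{HS}), so the closures of $\N^*+\N^*$ and
$\N^*\cdot\N^*$ meet. A partition separating a sum from a product must
therefore depend on the ultrafilters involved.

\medskip

Our partitions are modelled on the one by which Laflamme, Nguyen Van
Th\'e, Pouzet and Sauer \cite[Theorem 7]{LNPS} prove the folklore fact
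that a countable dimensional vector space over a field with more than
two elements has no canonical partition. They read a vector $f$ along
its support and let $\osc(f)$ count the changes in the nonzero value
being read. If the support of $f$ precedes that of $g$, then $\osc(f+g)$
exceeds $\osc(f)+\osc(g)$ by $0$ or $1$, according as the two values at
the junction agree or not. We shall replace the blocks of a vector by
affine maps, and the current coefficient by a point which is carried
along by these maps and is changed only when it has to be. Counting the
changes modulo $2$ gives a similar junction formula
(Lemma~\ref{lem:junction}).

From this formula we deduce in Theorem~\ref{theorem:disjoint} that, for
a nonprincipal ultrafilter $s$ on a countable field, the closure of the
set of nonzero multiples of $s$ is disjoint from all its other
translates. We then prove in Theorem~\ref{theorem:main} that
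\[ (\N^*+\N^*)\cap(\N^*\cdot\N^*)=\emptyset, \]
and that the same is true with any countable integral domain in place of
$\N$. In fact, for $q,s\in\N^*$ the left ideals $\beta\N+q$ and
$\beta\N\cdot s$ have at most two points in common. We also show that
the translates of $\N^*\cdot\N^*$ are pairwise disjoint
(Theorem~\ref{theorem:translates}), and that a distributive law holds in
$\beta\N$ only when the factor being distributed is principal
(Corollary~\ref{cor:distributive}). All proofs are in ZFC.

\medskip

Two further ingredients come from earlier work. The block decomposition
of Proposition~\ref{prop:blocks} follows the way in which Zelenyuk
represents the elements of a countable group with a left invariant
topology by words (see \cite{Z} and \cite[Chapter 7]{HS}). The use of
Lemma~\ref{lem:countable} to analyse equations between ultrafilters is
standard \cite{HS}. We include proofs of both.

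\section{The Affine Group}\label{section:affine}

Let $K$ be an infinite field and $F$ a countably infinite subfield of
$K$. For the results on $\N$ it is enough to take $K=F=\Q$. We write
$F^\times=F\setminus\{0\}$ and denote by $\Gamma$ the countable group of
all maps
\[ g(x)=ax+b \qquad (a\in F^\times,\ b\in F) \]
of $K$ onto itself. For such a map we put $\slope(g)=a$. Each
$g\in\Gamma$ maps $F$ onto $F$ and is determined by its values at any
two points.

The group $\Gamma$ acts on $\beta K$ by homeomorphisms, through
$gs=\{g[A]:A\in s\}$. If $g(x)=x+b$ then $gs=b+s$, and if $g(x)=ax$ then
$gs=a\cdot s$. On nonprincipal ultrafilters this action is free.

\begin{lemma}\label{lem:free}
If $s\in K^*$ and $g\in\Gamma\setminus\{\id\}$, then $gs\neq s$.
\end{lemma}

\begin{proof}
The map $g$ has at most one fixed point. On the remaining points, the
graph joining $x$ to $g(x)$ has degrees at most two, and so has a proper
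colouring with three colours. One colour class $A$ belongs to $s$. Then
$g[A]\in gs$ and $A\cap g[A]=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:countable}
Let $X$ and $Y$ be countable subsets of $\beta K$ such that
$X\cap\cl Y=\emptyset$ and $Y\cap\cl X=\emptyset$. Then
$\cl X\cap\cl Y=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that both sets are nonempty, and list them as
$(x_n:n\in\omega)$ and $(y_n:n\in\omega)$. Choose $A_n\in x_n$ belonging
to no element of $Y$, and $A'_n\in y_n$ belonging to no element of $X$.
The set
\[ A=\bigcup_{n\in\omega}\Big(A_n\setminus\bigcup_{k\leq n}A'_k\Big) \]
belongs to every $x_n$. It belongs to no $y_m$, since
$A\cap A'_m\subseteq\bigcup_{n<m}A_n$. Hence the clopen set determined
by $A$ contains $\cl X$ and misses $\cl Y$.
\end{proof}

We end this section with some notation. A property holds for
{\em $s$-almost all} $y$ if the set of $y$ having it belongs to $s$. For
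$s\in K^*$ we put
\[ S(s)=\cl\{b+s: b\in F\}, \qquad P(s)=\cl\{a\cdot s: a\in F^\times\}. \]
The set $P(s)$ is invariant under multiplication by elements of
$F^\times$, and for $a\in F^\times$ and $b\in F$ we have
\begin{equation}\label{eq:cosets}
a\cdot S(s)=\cl\{gs:\slope(g)=a\}, \qquad b+P(s)=\cl\{gs: g(0)=b\}.
\end{equation}
Finally, the definitions of sum and product give, for $C\subseteq F$,
\begin{equation}\label{eq:limits}
\begin{split}
C\in p\ &\Longrightarrow\ p+q\in\cl\{b+q:b\in C\},\\
C\in r\ &\Longrightarrow\ r\cdot s\in\cl\{a\cdot s:a\in C\}.
\end{split}
\end{equation}

\section{The Orbit of a Nonprincipal Ultrafilter}\label{section:orbit}

Throughout this section $s\in K^*$ is fixed. Our first task is to
arrange its orbit in levels and to cut the elements of $\Gamma$ into
blocks.

Choose finite sets $\{0\}=B_0\subseteq B_1\subseteq\cdots$ with union
$F$. Let $E_n$ be the set of those $g\in\Gamma\setminus\{\id\}$ which
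map at least two points of $B_n$ into $B_n$. The sets $E_n$ are finite
and increasing, their union is $\Gamma\setminus\{\id\}$, and
$E_0=\emptyset$. By Lemma~\ref{lem:free} we can choose members
$K=U_0\supseteq U_1\supseteq\cdots$ of $s$ such that
\[ U_n\notin gs \mbox{ for all } g\in E_n. \]
Put $L_n=U_n\setminus U_{n+1}$, and note that $L_n\notin s$.

For $g\neq\id$, the {\em level} $\ell(g)$ is the largest $n$ such that
$U_n\in gs$. Equivalently, it is the unique $n$ such that $L_n\in gs$.
We set $\ell(\id)=\infty$. By the choice of the sets $U_n$, if
$g\neq\id$ then
\begin{equation}\label{eq:onepoint}
g \mbox{ maps at most one point of } B_{\ell(g)} \mbox{ into } B_{\ell(g)}.
\end{equation}

\begin{prop}\label{prop:blocks}
There are a set $H\subseteq\Gamma\setminus\{\id\}$ and, for $h\in H$,
integers $m(h)>\ell(h)$ and pairwise disjoint sets $D_h\subseteq K$ such
that:
\begin{enumerate}
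\item $D_h\in hs$ and $D_h\subseteq L_{\ell(h)}\cap h[U_{m(h)}]$;
\item $h^{-1}[B_{\ell(h)}]\subseteq B_{m(h)}$;
\item every $g\in\Gamma\setminus\{\id\}$ is a product $h_1\cdots h_j$ of
elements of $H$ such that $D_{h_i}\in h_i\cdots h_j s$ for
$1\leq i\leq j$.
\end{enumerate}
\end{prop}

\begin{proof}
Observe first that Item 1 implies, for every $g\in\Gamma$,
\begin{equation}\label{eq:levels}
D_h\in gs\ \Longrightarrow\ \ell(g)=\ell(h) \mbox{ and }
\ell(h^{-1}g)\geq m(h)>\ell(g).
\end{equation}
Indeed, in this case $L_{\ell(h)}\in gs$ and $U_{m(h)}\in h^{-1}gs$.

Enumerate $\Gamma\setminus\{\id\}$ and treat its elements in turn,
adding at most one element to $H$ at each stage. Suppose that a finite
set $H'$ has been chosen, with disjoint sets $D_h$ satisfying Items 1
and 2, and let $g$ be the next element. Put $g_1=g$. As long as some
$h\in H'$ satisfies $D_h\in g_is$, let $h_i$ be this $h$ and put
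$g_{i+1}=h_i^{-1}g_i$. By (\ref{eq:levels}) the levels $\ell(h_i)$
increase strictly, so the process stops at some $g_j$.

If $g_j=\id$, then $g=h_1\cdots h_{j-1}$ is as in Item 3. Otherwise let
$h=g_j$. None of the sets $D_{h'}$ with $h'\in H'$ belongs to $hs$, and
in particular $h\notin H'$. Choose $m(h)>\ell(h)$ large enough for Item
2, and add $h$ to $H'$ with
\[ D_h=\big(L_{\ell(h)}\cap h[U_{m(h)}]\big)\setminus\bigcup_{h'\in H'}D_{h'}. \]
This set belongs to $hs$, and $g=h_1\cdots h_{j-1}h$ is as in Item 3.
\end{proof}

We fix these objects and call a product as in Item 3 a {\em block
decomposition} of $g$. If $j>1$, then $h_2\cdots h_j\neq\id$ by
(\ref{eq:levels}), and this product is again a block decomposition.

Let $D=\bigcup_{h\in H}D_h$. For $y\in D_h$, we call $y'=h^{-1}(y)$ the
{\em tail} of $y$. If $y\in D\cap L_n$ then $y'\in U_{n+1}$. We shall
define colourings of $K$ by computing the colour of a point from the
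colour of its tail. The sequence $y,y',y'',\dots$ may be infinite, so
this needs a justification.

\begin{lemma}\label{lem:recursion}
Let $C_y$, for $y\in K$, be nonempty compact Hausdorff spaces, and let
$f_y:C_{y'}\to C_y$ be continuous for each $y\in D$. Then there is
$c\in\prod_{y\in K}C_y$ such that $c(y)=f_y(c(y'))$ for all $y\in D$.
\end{lemma}

\begin{proof}
Each equation defines a closed subset of the compact product, so it is
enough to solve the equations for $y$ in a finite set $W\subseteq D$.
Define $c$ arbitrarily outside $W$. Then define it on the sets
$W\cap L_n$ by the given equations, in order of decreasing $n$. This is
possible because $y'\in U_{n+1}$ whenever $y\in W\cap L_n$.
\end{proof}

\subsection{Slopes}

The first colouring multiplies together the slopes of the blocks. For
ultrafilters on $\N$ the resulting statement is familiar, and can be
read off from the fractional part of a logarithm.

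\begin{prop}\label{prop:slope}
If $a\in F^\times$ and $a\neq1$, then $s\notin a\cdot S(s)$.
\end{prop}

\begin{proof}
Let $\T$ be the group of complex numbers of modulus one. The characters
of an abelian group separate its points, so there is a homomorphism
$\psi:F^\times\to\T$ with $\psi(a)\neq1$. Lemma~\ref{lem:recursion}
gives $\theta:K\to\T$ such that
\[ \theta(y)=\psi(\slope(h))\,\theta(y') \mbox{ for all } h\in H \mbox{ and } y\in D_h. \]
Extend $\theta$ continuously to $\beta K$. If $D_h\in gs$, then taking
limits gives $\theta(gs)=\psi(\slope(h))\,\theta(h^{-1}gs)$. Applying
this along a block decomposition, we obtain
\[ \theta(gs)=\psi(\slope(g))\,\theta(s) \mbox{ for all } g\in\Gamma. \]
By (\ref{eq:cosets}) and continuity, $\theta$ has the constant value
$\psi(a)\theta(s)$ on $a\cdot S(s)$, and this differs from $\theta(s)$.
\end{proof}

\subsection{Oscillation}\label{section:oscillation}

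The map $g\mapsto g(0)$ is not a homomorphism, and for it we need a
different colouring. We attach to each $y\in K$ a point $z(y)\in F$ and
a residue $\osc(y)\in\Z/2\Z$. We require that $z(y)\in B_n$ if
$y\in L_n$, and that $z(y)=0$ if $y\in\bigcap_nU_n$. For $y\in D_h$ and
$n=\ell(h)$, we further require that
\begin{equation}\label{eq:osc}
\big(z(y),\osc(y)\big)=
\begin{cases}
\big(h(z(y')),\ \osc(y')\big) & \mbox{if } h(z(y'))\in B_n,\\
\big(h(0),\ \osc(y')+1\big) & \mbox{if } h(z(y'))\notin B_n \mbox{ and } h(0)\in B_n,\\
\big(0,\ \osc(y')+1\big) & \mbox{otherwise.}
\end{cases}
\end{equation}
Each $y$ has finitely many admissible pairs of values, so such functions
exist by Lemma~\ref{lem:recursion}. In words, the point attached to the
tail is transported by the block $h$ and is kept if it lands in $B_n$.
If it does not, it is replaced, and $\osc$ records the change.

Let $i\in\Z/2\Z$ be the value of $\osc(y)$ for $s$-almost all $y$, and
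put
\[ \varepsilon=
\begin{cases}
0 & \mbox{if } z(y)=0 \mbox{ for $s$-almost all } y,\\
1 & \mbox{otherwise.}
\end{cases} \]
If $z$ has a constant value $\sigma$ on some member of $s$, choose $n_0$
with $\sigma\in B_{n_0}$. If it does not, put $n_0=0$.

The next lemma is the junction formula. Under its hypotheses, the only
change of the attached point which $g$ can cause occurs where its last
block meets $s$, however many blocks $g$ has.

\begin{lemma}\label{lem:junction}
Let $g\in\Gamma\setminus\{\id\}$ satisfy $\ell(g)\geq n_0$ and
$g(0)\in B_{\ell(g)}$. Then for $gs$-almost all $y$,
\[ z(y)=g(0) \quad\mbox{and}\quad \osc(y)=i+\varepsilon. \]
\end{lemma}

\begin{proof}
We use induction on the length $j$ of a block decomposition
$g=h_1\cdots h_j$. Put $h=h_1$ and $n=\ell(h)$. Since $D_h\in gs$, we
have $n=\ell(g)$ by (\ref{eq:levels}).

Suppose that $j=1$, so that $g=h$ and $h(0)\in B_n$. For $s$-almost all
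$d$, the point $y=h(d)$ lies in $D_h$ and has tail $d$, and $\osc(d)=i$.
If $\varepsilon=0$, then $z(d)=0$ for $s$-almost all $d$. The first
line of (\ref{eq:osc}) then gives $z(y)=h(0)$ and $\osc(y)=i$.

If $\varepsilon=1$, we claim that $h(z(d))\notin B_n$ for $s$-almost all
$d$. Otherwise, as $h^{-1}[B_n]$ is finite, $z$ has a constant value
$\sigma\in h^{-1}[B_n]$ on a member of $s$. Here $\sigma\neq0$ because
$\varepsilon=1$, and $\sigma\in B_n$ because $n\geq n_0$. Then $h$ maps
the two points $0$ and $\sigma$ of $B_n$ into $B_n$, contrary to
(\ref{eq:onepoint}). This proves the claim, and the second line of
(\ref{eq:osc}) gives $z(y)=h(0)$ and $\osc(y)=i+1$.

Now suppose that $j>1$, and put $g'=h_2\cdots h_j=h^{-1}g$. By
(\ref{eq:levels}) we have $\ell(g')\geq m(h)>n\geq n_0$, and by Item 2
of Proposition~\ref{prop:blocks},
\[ g'(0)=h^{-1}(g(0))\in h^{-1}[B_n]\subseteq B_{m(h)}\subseteq B_{\ell(g')}. \]
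The induction hypothesis therefore applies to $g'$. So for $g's$-almost
all $d$ we have $z(d)=g'(0)$ and $\osc(d)=i+\varepsilon$, and also
$y=h(d)\in D_h$. For these $d$ we get $h(z(d))=g(0)\in B_n$. The first
line of (\ref{eq:osc}) gives $z(y)=g(0)$ and $\osc(y)=i+\varepsilon$.
\end{proof}

\begin{prop}\label{prop:shift}
If $b\in F$ and $b\neq0$, then $s\notin b+P(s)$.
\end{prop}

\begin{proof}
Choose $n\geq n_0$ with $b\in B_n$, and let
\[ A=U_n\setminus\{y: z(y)=b \mbox{ and } \osc(y)=i+\varepsilon\}. \]
Then $A\in s$. Indeed, if $\varepsilon=0$ then $z(y)=0\neq b$ for
$s$-almost all $y$, while if $\varepsilon=1$ then
$\osc(y)=i\neq i+\varepsilon$ for $s$-almost all $y$.

Suppose that $g(0)=b$ and $A\in gs$. Then $g\neq\id$, and
$\ell(g)\geq n$ since $A\subseteq U_n$. Thus $g$ satisfies the
hypotheses of Lemma~\ref{lem:junction}, which shows that $A\notin gs$, a
contradiction. Hence $A$ belongs to no $gs$ with $g(0)=b$, and the
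result follows from (\ref{eq:cosets}).
\end{proof}

\subsection{Disjointness}

The two propositions combine with Lemma~\ref{lem:countable} to give the
result for which this section was designed.

\begin{theorem}\label{theorem:disjoint}
Let $s\in K^*$.
\begin{enumerate}
\item The sets $a\cdot S(s)$, for $a\in F^\times$, are pairwise disjoint.
\item The sets $b+P(s)$, for $b\in F$, are pairwise disjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the subgroup $\{g:\slope(g)=1\}$ for Item 1, and the subgroup
$\{g:g(0)=0\}$ for Item 2. By (\ref{eq:cosets}), the sets in question
are the sets $\cl(Cs)$, where $C$ ranges over the left cosets of $G$ and
$Cs=\{gs:g\in C\}$. Propositions~\ref{prop:slope} and \ref{prop:shift}
state that $s\notin\cl(Cs)$ whenever $C\neq G$.

Let $C$ and $C'$ be distinct left cosets. If $g\in C$, then $g^{-1}C'$
is a left coset other than $G$. Hence $s\notin\cl(g^{-1}C's)$, that is
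$gs\notin\cl(C's)$. Thus $Cs$ misses $\cl(C's)$, and by symmetry $C's$
misses $\cl(Cs)$. Both $Cs$ and $C's$ are countable, so their closures
are disjoint by Lemma~\ref{lem:countable}.
\end{proof}

\section{Sums and Products}

We now compare the additive orbit of one ultrafilter with the
multiplicative orbit of another.

\begin{lemma}\label{lem:exceptional}
Let $q,s\in K^*$. There is at most one $b\in F$ with $b+q\in P(s)$, and
at most one $a\in F^\times$ with $a\cdot s\in S(q)$.
\end{lemma}

\begin{proof}
The first condition says that $q\in(-b)+P(s)$, and the second that
$s\in a^{-1}\cdot S(q)$. Apply Item 2 of Theorem~\ref{theorem:disjoint}
to $s$, and Item 1 to $q$.
\end{proof}

This is all that is needed for the main result.

\begin{theorem}\label{theorem:main}
Let $K$ be a field and $p,q,r,s\in K^*$. If each of $p$ and $r$ contains
a countable set, then $p+q\neq r\cdot s$.

\noindent In particular, if $R$ is $\N$ or a countable integral domain,
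then
\[ (R^*+R^*)\cap(R^*\cdot R^*)=\emptyset. \]
Moreover, for all $q,s\in\N^*$ the set
$(\beta\N+q)\cap(\beta\N\cdot s)$ has at most two elements.
\end{theorem}

\begin{proof}
Choose a countably infinite subfield $F$ of $K$ which belongs to both
$p$ and $r$. Let
\[ I=\{b\in F: b+q\notin P(s)\}, \qquad
   J=\{a\in F^\times: a\cdot s\notin S(q)\}, \]
and put $X=\{b+q:b\in I\}$ and $Y=\{a\cdot s:a\in J\}$. Since
$\cl X\subseteq S(q)$ and $\cl Y\subseteq P(s)$, each of $X$ and $Y$
misses the closure of the other. By Lemma~\ref{lem:countable},
\[ \cl X\cap\cl Y=\emptyset. \]
By Lemma~\ref{lem:exceptional}, the sets $F\setminus I$ and
$F^\times\setminus J$ have at most one element each. As $p$ and $r$ are
nonprincipal, we have $I\in p$ and $J\in r$. It follows from
(\ref{eq:limits}) that $p+q\in\cl X$ and $r\cdot s\in\cl Y$, so that
$p+q\neq r\cdot s$.

For the second statement, take for $K$ the field of fractions of $R$, or
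$\Q$ if $R=\N$. The operations of $\beta K$ extend those of $\beta R$.

For the last statement, take $K=F=\Q$ and define $X$ and $Y$ as above.
Each of the sets $S(q)\setminus\cl X$ and $P(s)\setminus\cl Y$ has at
most one element, and every point of $S(q)\cap P(s)$ lies in one of
them. Since $\beta\N+q\subseteq S(q)$ and
$\beta\N\cdot s\subseteq P(s)$, the proof is complete.
\end{proof}

Zero divisors cannot be allowed here. Let $R=\mathbb{F}_2\oplus V$,
where $V$ is a countably infinite ideal in which all products vanish.
Then $(1+v)(1+w)=(1+v)+w$ for all $v,w\in V$, and hence
$(1+p)\cdot(1+q)=(1+p)+q$ for all $p,q\in V^*$.

\medskip

The same method separates a product from the translates of any other
product.

\begin{theorem}\label{theorem:translates}
If $K$ is a countable field, then the sets $b+K^*\cdot K^*$, for
$b\in K$, are pairwise disjoint. In particular, so are the sets
$b+\N^*\cdot\N^*$, for $b\in\Z$.
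\end{theorem}

\begin{proof}
We may assume that $K$ is infinite, and take $F=K$. It suffices to show
that $b+r\cdot s\neq r'\cdot s'$ whenever $b\neq0$ and
$r,s,r',s'\in K^*$.

If $a\in F^\times$ and $b+a\cdot s\in P(s')$, then multiplication by
$a^{-1}$ gives $s\in(-b/a)+P(s')$. Different values of $a$ give
different values of $-b/a$, so by Theorem~\ref{theorem:disjoint} this
happens for at most one $a$. In the same way there is at most one
$a'\in F^\times$ with $(-b)+a'\cdot s'\in P(s)$, that is with
$a'\cdot s'\in b+P(s)$.

Omit these exceptional values, and let $X$ be the set of the remaining
points $b+a\cdot s$ and $Y$ the set of the remaining points
$a'\cdot s'$. Each of $X$ and $Y$ misses the closure of the other, so
their closures are disjoint by Lemma~\ref{lem:countable}. By
(\ref{eq:limits}) we have $b+r\cdot s\in\cl X$ and
$r'\cdot s'\in\cl Y$.
\end{proof}

Finally we return to the distributive laws.

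\begin{cor}\label{cor:distributive}
For $p,q,r\in\beta\N$ the following are equivalent:
\begin{enumerate}
\item $p\cdot(q+r)=p\cdot q+p\cdot r$;
\item $(q+r)\cdot p=q\cdot p+r\cdot p$;
\item $p$ is principal.
\end{enumerate}
\end{cor}

\begin{proof}
If $p\in\N$, then $p$ commutes with every ultrafilter under
multiplication, and multiplication by $p$ is an additive homomorphism.
So both laws hold.

Let $p\in\N^*$. If $q$ or $r$ is nonprincipal, then in both laws the
left side belongs to $\N^*\cdot\N^*$ and the right side to $\N^*+\N^*$.
Both laws therefore fail by Theorem~\ref{theorem:main}. If $q=m$ and
$r=n$ are principal, then both laws read
$(m+n)\cdot p=m\cdot p+n\cdot p$. With $K=F=\Q$, the left side belongs
to $(m+n)\cdot S(p)$ and the right side to $S(n\cdot p)=n\cdot S(p)$.
These sets are disjoint by Theorem~\ref{theorem:disjoint}.
\end{proof}

\section{Conclusion}

A sum of two nonprincipal ultrafilters on $\N$ is never a product of two
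such ultrafilters, although the closures of the two sets meet. The main
step, in Section~\ref{section:oscillation}, uses little arithmetic. It
requires only that $\Gamma$ be countable, that $s$ have trivial
stabilizer, and that no element of $\Gamma$ other than the identity fix
two points of $F$. It therefore applies equally to the action of a
countable group on the cosets of a malnormal subgroup.

Countability is used both in the block decomposition and in
Lemma~\ref{lem:countable}. Over an uncountable field,
Theorem~\ref{theorem:main} places no restriction on $q$ and $s$, but it
does require $p$ and $r$ to contain countable sets. This leaves the
following problem, already for the real numbers with the discrete
topology.

\begin{question}
Is there an uncountable field $K$ for which $K^*+K^*$ meets
$K^*\cdot K^*$?
\end{question}

\end{document}
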